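\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The number of critical curvature points of a general hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

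\begin{document}

\begin{abstract}
We count the complex points of a general hypersurface of degree $d$ in $n$-space at which a principal curvature is critical. We show that these points form a finite nonempty set for all $n\ge3$ and $d\ge2$, which proves a conjecture of Breiding, Ranestad and Weinstein. We then express their number through two Euler characteristics and obtain an exact formula in every dimension and degree. For surfaces the number is $80d^3-260d^2+212d$, where only bounds were known for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The largest curvature of a smooth compact hypersurface $\{f=0\}\subset\R^n$ is found by solving
\begin{equation}\label{eq:problem}
\begin{aligned}
\max_{x,\,u\neq0}\ &\frac{H(u,u)^2}{\ip{\nabla f}{\nabla f}\,\ip uu^2}\\
\text{s.t.}\ & f(x)=\ip{\nabla f}{u}=0\,,
\end{aligned}
\end{equation}
where $H$ is the Hessian of $f$ at $x$ and $\ip uv=\sum_iu_iv_i$. The maximum is attained at a \emph{critical curvature point}, that is, a point where one of the principal curvatures is critical. If $f$ is a polynomial, such points are described by polynomial equations. The number of complex solutions measures how hard they are to compute.

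We determine this number, denoted by $\cc(n,d)$, for a general polynomial of degree $d\ge2$ in $n\ge3$ variables. For fixed $n$ and $d\ge3$ it is an explicit polynomial in $d$, the first two being
\begin{align*}
\cc(3,d)&=80d^3-260d^2+212d\,,\\
\cc(4,d)&=760d^4-3850d^3+6544d^2-3732d\,.
\end{align*}

\begin{example}\label{ex:ellipsoid}
The ellipsoid $x_1^2+2x_2^2+4x_3^2=1$ has $18$ complex critical curvature points \cite[Section 4]{BRW}. Six of them are the endpoints of the axes, and they come from critical points of \eqref{eq:problem}. The other twelve are the umbilics, where the two principal curvatures agree. They do not come from critical points of \eqref{eq:problem}.
\end{example}

To capture both kinds of points in Example~\ref{ex:ellipsoid}, we polarize \eqref{eq:problem}: we replace $H(u,u)/\ip uu$ by $H(u,v)/\ip uv$, where $u$ and $v$ are two tangent vectors. Each point of the first kind gives one critical point of the polarized function, and each point of the second kind gives two. Hence $\cc(n,d)$ is the average of two critical point counts.

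The problem goes back to Salmon, who showed that a general plane curve has $6d^2-10d$ critical curvature points and that a general surface has $10d^3-28d^2+22d$ umbilics; see \cite{Sal} and \cite[Section 1]{BRW}. Recent interest comes from the reach of a manifold, which is determined by its largest curvature and its narrowest bottleneck \cite{AKC}. Di Rocco, Eklund and Weinstein counted bottlenecks \cite{DEW}, and Horobe\c{t} gave an algorithm for the curvature part \cite{Hor}.

The closest work is that of Breiding, Ranestad and Weinstein \cite{BRW}, whose definition we use. They proved that the number of isolated critical curvature points of a general surface lies between Salmon's number of umbilics and $\frac{699}{2}d^3-\frac{1611}{2}d^2+462d$. They also certified numerically at least $456$ such points for $d=3$ and at least $1808$ for $d=4$. Our formula shows that these two values are exact. For $n\ge4$ they conjectured that isolated critical curvature points exist \cite[Conjecture 3.2]{BRW}. We prove this, and we show that every critical curvature point is isolated. We do not address their conjecture on the number of real points.

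In Section~\ref{sec:equations} we rewrite the equations of critical curvature and settle the case of quadrics. In Section~\ref{sec:correspondence} we let $f$ vary, prove finiteness, and reduce the count to two rational functions. In Section~\ref{sec:compactification} we compactify their domains and show that the numbers of critical points are signed Euler characteristics. In Section~\ref{sec:formula} we evaluate these with Chern classes, which gives the main result, Theorem~\ref{thm:main}.

\section{Critical curvature points}\label{sec:equations}

\subsection{The equations}
Let $n\ge3$, let $f\in\C[x_1,\ldots,x_n]$ and let $X=\{f=0\}\subset\C^n$. We extend $\ip\cdot\cdot$ bilinearly to $\C^n$ and write
\[
\nu=\nabla f\,,\qquad\eta=\ip\nu\nu\,,\qquad X^\circ=X\setminus\{\eta=0\}\,.
\]
For $x\in X^\circ$, the form $\ip\cdot\cdot$ is nondegenerate on $T_xX=\nu^\perp$. Eigenvalues and eigenvectors of $H$ on $T_xX$ are taken with respect to it.

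\begin{definition}[Sections 2 and 3 in \cite{BRW}]\label{def:cc}
The \emph{curvature variety} of $X$ consists of the tuples $(x,\lambda,u,y_1,y_2)\in\C^{2n+3}$ with
\[
f=0\,,\quad\lambda^2\eta=1\,,\quad\ip u\nu=0\,,\quad\ip uu=1\,,\quad Hu+y_1u+y_2\nu=0\,.
\]
The function $\kappa=-\lambda y_1=\lambda H(u,u)$ on it is the \emph{principal curvature}. A point $x$ is a \emph{critical curvature point} if the differentials of $\kappa$ and of these $n+4$ equations are linearly dependent at some point of the curvature variety over $x$.
\end{definition}

Let $f'''$ be the tensor of third derivatives of $f$. We define a symmetric trilinear form on $T_xX$ by
\[
C(u,v,\xi)=f'''(u,v,\xi)-\frac{H(u,v)H(\nu,\xi)+H(u,\xi)H(\nu,v)+H(v,\xi)H(\nu,u)}{\eta}\,.
\]
Up to a factor, it is the covariant derivative of the shape operator. Indeed, fix $x\in X^\circ$ and a local branch of $\lambda=\eta^{-1/2}$. Choose a holomorphic orthonormal frame $\tau_1,\ldots,\tau_{n-1}$ of $TX$ whose derivatives at $x$ are normal to $X$, and put $S=(\lambda H(\tau_i,\tau_j))_{ij}$. At $x$ we have $\partial_\xi\tau_i=-H(\xi,\tau_i)\nu/\eta$ and $\partial_\xi\lambda=-\lambda H(\nu,\xi)/\eta$. Writing tangent vectors in this frame, we get
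\begin{equation}\label{eq:dS}
\ip{(\partial_\xi S)u}{v}=\lambda\,C(u,v,\xi)\,.
\end{equation}

\begin{lemma}\label{lem:equations}
A point $x\in X^\circ$ is a critical curvature point if and only if there are $\mu\in\C$ and nonzero $u,v\in T_xX$ such that $\ip uu\neq0$ and
\begin{equation}\label{eq:critical}
H(u,\xi)=\mu\ip u\xi\,,\quad H(v,\xi)=\mu\ip v\xi\,,\quad C(u,v,\xi)=0\qquad\text{for all }\xi\in T_xX\,.
\end{equation}
\end{lemma}

\begin{proof}
The first three equations in Definition~\ref{def:cc} and the normal component of the last one have independent differentials. They cut out a manifold with local coordinates $(x,u,\kappa)\in X^\circ\times\C^{n-1}\times\C$. On it, the remaining equations read $(S-\kappa)u=0$ and $\ip uu=1$.

Consider a linear dependence with multipliers $v\in\C^{n-1}$ and $c\in\C$ for these equations, and $c'$ for $\kappa$. By \eqref{eq:dS}, its components along $x$, $u$ and $\kappa$ are
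\[
C(u,v,\cdot)=0\,,\qquad(S-\kappa)v+2cu=0\,,\qquad c'=\ip uv\,.
\]
Pairing the second equation with $u$ gives $c=0$. So the dependence is nontrivial exactly when $v\neq0$, and we obtain \eqref{eq:critical} with $\mu=\kappa/\lambda$.
\end{proof}

The system \eqref{eq:critical} describes the critical points of a rational function. Define
\[
Y_2^\circ=\{(x,[u],[v])\mid x\in X^\circ,\ u,v\in T_xX,\ H(u,v)\neq0,\ \ip uv\neq0\}\,,\qquad
\gamma_2=\frac{H(u,v)^2}{\eta\,\ip uv^2}\,.
\]
Let $Y_1^\circ\subset Y_2^\circ$ be the diagonal $[u]=[v]$. The restriction $\gamma_1$ of $\gamma_2$ to $Y_1^\circ$ is the objective function of \eqref{eq:problem}. For $k\in\{1,2\}$, the variety $Y_k^\circ$ is smooth of dimension $n-1+k(n-2)$. When $k=1$ we always take $v=u$.

\begin{lemma}\label{lem:gamma}
A point of $Y_k^\circ$ is critical for $\gamma_k$ if and only if it satisfies \eqref{eq:critical} with $\mu=H(u,v)/\ip uv$.
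\end{lemma}

\begin{proof}
Locally $\gamma_k$ is the square of the nonvanishing function $\ip{Su}{v}/\ip uv$. Put $\Theta=H-\mu\ip\cdot\cdot$ on $T=T_xX$, so that $\Theta(u,v)=0$. Up to nonzero factors, the partial differentials with respect to $[v]$, $[u]$ and $x$ are
\begin{equation}\label{eq:dgamma}
\Theta(u,\cdot)\in(T/v)^*\,,\qquad\Theta(v,\cdot)\in(T/u)^*\,,\qquad C(u,v,\cdot)\in T^*\,.
\end{equation}
For $k=1$ the first two are a single component.
\end{proof}

\subsection{Quadrics}
The arguments of Section~\ref{sec:correspondence} need $d\ge3$, so we treat quadrics directly. For $n=3$ the next result is part of \cite[Theorem 4.2]{BRW}.

\begin{proposition}\label{prop:quadrics}
We have $\cc(n,2)=2n+12\binom n3$. Moreover, for a general quadric the function $\gamma_1$ has a finite nonempty set of critical points.
\end{proposition}

\begin{proof}
After a translation, an orthogonal transformation and a rescaling of $f$, we have $f=\frac12(\sum_i\alpha_ix_i^2-1)$ with distinct nonzero $\alpha_i$. Then $H=\operatorname{diag}(\alpha_i)$ and $\nu=Hx$. Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis, and let $w$ be the orthogonal projection of $H\nu$ to $T_xX$.

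The first two equations of \eqref{eq:critical} say that $(H-\mu)u=s\nu$ and $(H-\mu)v=t\nu$ for some $s,t\in\C$. It follows that $\ip wu=s\eta$ and $\ip wv=t\eta$. We have $\mu\neq0$, since otherwise $u=sx$ and $0=\ip\nu u=s$. The third equation therefore becomes
\begin{equation}\label{eq:quadric}
\ip uv\,w+\eta\,(tu+sv)=0\,.
\end{equation}
Pairing with $u$ gives $2s\ip uv+t\ip uu=0$. Assume that $\ip uu\neq0$.

If $s=0$, then $t=0$. Hence $u$ and $v$ are multiples of one vector $\mathbf e_j$, and $w=0$. Thus $x$ is one of the $2n$ points of $X$ on the coordinate axes. Conversely, at such a point every $u=v=\mathbf e_j\in T_xX$ is a solution.

If $s\neq0$, then $u$ and $v$ are independent, because $v=u$ would give $3s\ip uu=0$. Also $\ip uv\neq0$, because otherwise $t=0$ and \eqref{eq:quadric} gives $v=0$. Hence $w$ is a nonzero vector in the span of $u$ and $v$, and the plane spanned by $\nu$ and $w$ is $H$-invariant. So $x$ has exactly two nonzero coordinates $x_i,x_l$. The vectors $w$ and $\mathbf e_j$, $j\neq i,l$, form an eigenbasis of $T_xX$. Since $\mu$ is a multiple eigenvalue, the eigenvalue $(\alpha_i\nu_l^2+\alpha_l\nu_i^2)/\eta$ of $w$ equals $\alpha_j$ for a unique $j\neq i,l$. That is,
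\[
\alpha_i^2(\alpha_l-\alpha_j)x_i^2+\alpha_l^2(\alpha_i-\alpha_j)x_l^2=0\,,\qquad\alpha_ix_i^2+\alpha_lx_l^2=1\,.
\]
This system has four solutions, and at each of them $x_i$, $x_l$, $\eta$ and $\ip ww$ are nonzero. Conversely, at these points the vectors $u=w+z\mathbf e_j$ and $v=w-z\mathbf e_j$ with $z^2=3\ip ww$ satisfy \eqref{eq:quadric} and $\ip uu\neq0$. There are $3\binom n3$ choices of $(\{i,l\},j)$, which gives the count.

By Lemma~\ref{lem:gamma}, the critical points of $\gamma_1$ are the solutions found in the case $s=0$.
\end{proof}

\section{The critical curvature correspondence}\label{sec:correspondence}

From now on $d\ge3$, and $\mathcal P$ denotes the space of polynomials of degree at most $d$. We regard $f$ as the data of the problem and solve the critical equations for it, as is done for the ED correspondence in \cite{DHOST} and for the optimization correspondence in \cite{KKS}.

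\begin{definition}
The \emph{critical curvature correspondence} is the set of tuples $(f,x,\mu,[u],[v])$ with $f\in\mathcal P$, $x\in X^\circ$ and $u,v\in T_xX$ that satisfy \eqref{eq:critical}. We write $\mathcal F_1$ for the part where $[u]=[v]$ and $\mathcal F_2$ for the part where $[u]\neq[v]$.
\end{definition}

\begin{lemma}\label{lem:correspondence}
Each $\mathcal F_k$ is smooth and irreducible of dimension $\dim\mathcal P$. Its general point has the following properties:
\begin{enumerate}
\item $\mu$, $\ip uu$ and $\ip uv$ are nonzero;
\item the $\mu$-eigenspace of $H$ on $T_xX$ is the span $U$ of $u$ and $v$;
\item the only solutions of \eqref{eq:critical} at $x$ are $(\mu,[u],[v])$ and $(\mu,[v],[u])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The possible tuples $(x,\nu,\mu,[u],[v])$ form a smooth irreducible variety of dimension $2n+1+k(n-2)$. Since $d\ge3$, the $3$-jet of $f$ at $x$ can be prescribed freely. Given such a tuple, we impose $n+1$ affine linear conditions on the $1$-jet, then $1+k(n-2)$ on $H$, and then $n-1$ on $f'''$. At each step the conditions are independent. So $\mathcal F_k$ is a tower of affine bundles over this variety, and its dimension is $\dim\mathcal P$.

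For a general tuple, (1) holds and $U$ is nondegenerate. The restriction of $H$ to the orthogonal complement of $U$ in $T_xX$ is unconstrained. In general it has simple eigenvalues different from $\mu$, and this gives (2).

Once $H$ is fixed, $C$ ranges over all cubic forms on $T_xX$ with $C(u,v,\cdot)=0$. A solution of \eqref{eq:critical} with another eigenvalue would give $C(w,w,w)=0$, where $w$ spans one of the finitely many other eigenlines. The cubic $\ip w\cdot^3$ is admissible and $\ip ww\neq0$, so this does not happen for general $C$. This proves (3) for $k=1$. For $k=2$, let $u^*,v^*$ be the basis dual to $u,v$, extended by zero on $U^\perp$. The admissible cubic $(u^*)^3+(v^*)^3$ shows that, for general $C$, the kernel of the induced map $\operatorname{Sym}^2U\to T_x^*X$ is spanned by $uv$. Now (3) follows from unique factorization.
\end{proof}

Together with Proposition~\ref{prop:quadrics}, the next result proves \cite[Conjecture 3.2]{BRW}.

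\begin{theorem}\label{thm:finite}
Let $f\in\mathcal P$ be general. Then $\gamma_k$ has a finite number $M_k$ of critical points on $Y_k^\circ$, all of them nondegenerate, and $M_1>0$. The hypersurface $X$ has exactly
\[
\cc(n,d)=\frac{M_1+M_2}{2}
\]
critical curvature points. The critical principal curvature has a one-dimensional eigenspace at $M_1$ of them, and a two-dimensional eigenspace at the others.
\end{theorem}

\begin{proof}
A proper closed subset of $\mathcal F_k$ does not dominate $\mathcal P$. Hence, for general $f$, every solution of \eqref{eq:critical} has the three properties in Lemma~\ref{lem:correspondence}. By Lemmas~\ref{lem:equations} and~\ref{lem:gamma}, the critical curvature points are then the images of the critical points of $\gamma_2$. Each has either one preimage, which is a critical point of $\gamma_1$, or two preimages off the diagonal. It remains to prove nondegeneracy, which implies finiteness, and that $M_1>0$.

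Consider a point of $\mathcal F_k$ with $(x,[u],[v])\in Y_k^\circ$, and vary $f$ while keeping its $1$-jet at $x$. Then $\Theta$ ranges over all symmetric forms with $\Theta(u,v)=0$, and $C$ ranges independently over all cubic forms. Since $u$ and $v$ are independent when $k=2$, the components \eqref{eq:dgamma} of $d\gamma_k$ vary submersively. So the fiberwise differential $d\gamma_k$ is transversal to the zero section in the family over $\mathcal P$. By generic smoothness, for general $f$ the critical points of $\gamma_1$ are nondegenerate, and so are those of $\gamma_2$ off the diagonal.

Near a diagonal critical point $(x,[u_0],[u_0])$ with $\ip{u_0}{u_0}=1$, use the frame of Section~\ref{sec:equations} and write $u=u_0+y+z$ and $v=u_0+y-z$ with $y,z\perp u_0$. The function $\ip{Su}{v}/\ip uv$ is even in $z$. Its Hessian is therefore the direct sum of its Hessian along $Y_1^\circ$ and the Hessian of $-\ip{(S-\kappa)z}{z}$. The latter is nondegenerate by Lemma~\ref{lem:correspondence}(2).

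Finally, $\mathcal P$ contains a quadric for which $\gamma_1$ has an isolated critical point, by Proposition~\ref{prop:quadrics}. Isolated critical points of holomorphic functions persist under small perturbations. Hence $\gamma_1$ has a critical point for all $f$ in a Euclidean open set, and $M_1>0$.
\end{proof}

\begin{remark}
In \cite[Definition 2.3]{BRW}, complex critical curvature points are also introduced by taking the Zariski closure of the real ones over all real $f$. The smooth irreducible varieties $\mathcal F_1$ and $\mathcal F_2$ have real points, so their real points are Zariski dense. The two definitions thus agree for general $f$.
\end{remark}

\section{A logarithmic compactification}\label{sec:compactification}

\subsection{The construction}
Let $f\in\mathcal P$ be general and put $e=d-1$. We homogenize $f$ with a variable $x_0$ and identify $\C^n$ with $\{x_0=0\}\subset\C^{n+1}$. We keep the notation $\nu=(\partial_1f,\ldots,\partial_nf)$ and $\eta=\ip\nu\nu$, and $H$ now denotes the Hessian in all $n+1$ variables.

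The closure $\Xb\subset\PP^n$ and its hyperplane section $D=\Xb\cap\{x_0=0\}$ are smooth, so $\nu$ has no zeros on $\Xb$. Let $\TT_x\subset\C^{n+1}$ be the kernel of $df$ at $x\in\Xb$. Then $\TT_x\cap\C^n=\nu^\perp$. By Euler's identity, $H$ induces a symmetric form on $\TT_x/x$.

Let $P\to\Xb$ be the $\PP^{n-2}$-bundle of planes $\ell$ with $x\subset\ell\subset\TT_x$, and define
\[
Y=\{(x,\ell,[u])\mid(x,\ell)\in P,\ u\in\ell\cap\C^n\}\,.
\]
Thus $Y$ records a tangent line of $\Xb$ together with a point at infinity on it. We denote by $h$, $a$ and $b$ the first Chern classes of the duals of the tautological line bundles with fibers $x$, $u$ and $\ell/x$.

Let $F\subset Y$ be the locus $[u]=x$, and let $G\subset Y$ be the locus $\ell\subset\C^n$. Outside $F$ the plane $\ell$ is spanned by $x$ and $u$, so $Y\setminus F$ is open in the bundle $\PP(\nu^\perp)$. Near $F$, write $u=x+s\xi$, where $\xi\in\ell$ is a local generator of $\ell/x$. Then $Y$ has the equation $x_0=-s\xi_0$. Along $F\cap G$, the function $\xi_0$ is a fiber coordinate of $P$. Hence $Y$ is smooth and flat over $\Xb$, the preimage of $D$ is the normal crossing divisor $F+G$, and
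\[
[F]=a-b\,,\qquad[G]=h-a+b\,.
\]

Put $Y_1=Y$. The fiber product $Y\times_{\Xb}Y$ is singular only where both factors lie in $F\cap G$, and there it has a local equation $s\xi_0=s'\xi_0'$. Let $Y_2$ be its blow-up along this locus. In both cases $Y_k$ is smooth and projective, and the reduced preimage $B$ of $D$ under $\pi\colon Y_k\to\Xb$ has simple normal crossings.

The blow-up is locally toric. So $\Omega^1_{Y_2}(\log B)$ is freely generated by $ds/s$, $d\xi_0/\xi_0$, $ds'/s'$ and the differentials of the remaining coordinates. Its quotient by $\pi^*\Omega^1_{\Xb}(\log D)$ is therefore the direct sum of the corresponding quotients for the two factors. With subscripts marking pullbacks from the factors, this gives
\begin{equation}\label{eq:logtangent}
c\bigl(T_{Y_k}(-\log B)\bigr)=c\bigl(T_{\Xb}(-\log D)\bigr)\prod_{i=1}^k\rho_i\,,\qquad\text{where}\quad
\rho=\frac{c\bigl(T_Y(-\log(F+G))\bigr)}{c\bigl(T_{\Xb}(-\log D)\bigr)}\,.
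\end{equation}

We write $u$ and $v$ for the points at infinity in the first and the $k$-th factor. On $Y_k$ we have three more divisors:
\begin{equation}\label{eq:classes}
\begin{aligned}
A&=\{H(\ell_1/x,\ell_k/x)=0\}\,,&[A]&=(d-2)h+b_1+b_k\,,\\
Q&=\{\ip uv=0\}\,,&[Q]&=a_1+a_k\,,\\
E&=\{\eta=0\}\,,&[E]&=2eh\,.
\end{aligned}
\end{equation}
The complement of $A\cup B\cup E\cup Q$ is $Y_k^\circ$. In homogeneous coordinates $\gamma_k=x_0^2H(u,v)^2/(\eta\ip uv^2)$, so
\begin{equation}\label{eq:divisor}
\operatorname{div}(\gamma_k)=2A+2(\pi^*D+F_1+F_k)-E-2Q\,.
\end{equation}

\subsection{The boundary}
The divisors $E$ and $Q$ are not transversal, however general $f$ is. They are tangent along
\[
\Sigma=\{[u]=[v]=[\nu]\}\subset E\cap Q\,.
\]
We show that this is the only failure of transversality. Put $r=k(n-2)$ and $E_0=\{\eta=0\}\subset\Xb$.

\begin{lemma}\label{lem:boundary}
For general $f$ the following hold.
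\begin{enumerate}
\item The divisor $E_0$ is smooth and transversal to $D$. The locus $\Sigma$ is disjoint from the $F_i$ and maps isomorphically onto $E_0$.
\item Outside $\Sigma$, the divisors $A$, $E$, $Q$ and the components of $B$ are smooth and meet transversally.
\item Near a point of $\Sigma$ there are local coordinates $t,y_1,\ldots,y_r,z_1,\ldots,z_{n-2}$ in which $E=\{t=0\}$, $Q=\{t=\sum_iy_i^2\}$ and $\Sigma=\{t=y=0\}$. Each of $A$ and $B$ is locally empty or a coordinate hyperplane $\{z_j=0\}$, and these hyperplanes are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem, $Q_0=D\cap\{\ip xx=0\}$ is a smooth divisor on $D$. If $[\nu]=x$ at a point of $D$, then $\ip xx=0$ and $Q_0$ is singular there. So $[\nu]\neq x$ on $D$, which gives the second sentence of (1).

The universal hypersurface maps smoothly to the variety of flags $x\subset\Lambda$, where $\Lambda\neq\C^n$ is a hyperplane, by $(f,x)\mapsto(x,\TT_x)$. This variety of flags maps smoothly to the space of normals $[\nu]$. So does its subvariety $\{x_0=0\}$, and so does $\{x_0=\ip xx=0\}$ away from $[\nu]=x$. The equation $\eta=0$ is the pullback of a smooth quadric in the space of normals. By generic smoothness, $E_0$ is smooth and transversal to both $D$ and $Q_0$. This completes (1).

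Stratify $Y$ by $Y\setminus(F\cup G)$, $G\setminus F$, $F\setminus G$ and $F\cap G$. Each stratum is smooth over $X$ or over $D$. On the first two, $[u]$ varies in an open subset of $\PP(\nu^\perp)$. On the last two, $[u]=x$. Every stratum of $(Y_k,B)$ maps smoothly onto a fiber product of $k$ such strata, so we may check transversality on these fiber products.

On each of them $E$ is the pullback of a smooth divisor on the base. For $Q$ there are three cases. If $u$ and $v$ both vary, then $\ip uv$ has nonzero differential along the fibers of $\pi$ unless $u$ and $v$ are both orthogonal to $\nu^\perp$. This happens only on $\Sigma$. If $[u]=x$ and $v$ varies, or vice versa, then $\ip x\cdot$ is a nonzero linear form on $\nu^\perp$, because $[\nu]\neq x$. If $[u]=[v]=x$, then $Q$ is the pullback of $Q_0$. This proves (2) without the divisor $A$.

Now take any stratum cut out by $E$ and $Q$ on one of these fiber products outside $\Sigma$, or one of $\Sigma\setminus B$ and $\Sigma\cap B$. As $f$ varies in a dense open subset of $\mathcal P$, this stratum forms a smooth family. Adding to $f$ a form that is singular at $x$ does not change $\TT_x$, so it keeps a given point in the family. It changes $H$ on $\TT_x/x$ by an arbitrary symmetric form. Hence the equation of $A$ is a submersion on the family. By generic smoothness, $A$ is transversal to all these strata for general $f$. This completes (2).

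At a point of $E_0$, the form $\ip\cdot\cdot$ on $\nu^\perp$ has radical spanned by $\nu$. Its determinant is $\eta$ up to a unit. So the bundle $\nu^\perp$ has a local frame with Gram matrix $\operatorname{diag}(t,1,\ldots,1)$, where $t$ is a local equation of $E_0$. Near $\Sigma$ we can write $u=(1,u')$ and $v=(1,v')$ in this frame, and then $\ip uv=t+\ip{u'}{v'}$. The last term is a nondegenerate quadratic form in the $r$ fiber coordinates. This gives $t$ and the $y_i$. We have shown that $A$ and $B$ cut $\Sigma$ in smooth transversal divisors, so their equations can be taken among the remaining coordinates. This proves (3).
\end{proof}

We now count critical points as zeros of a logarithmic differential form, following Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS}. The tangency causes no loss because $E$ and $Q$ appear in \eqref{eq:divisor} with the same sign.

\begin{proposition}\label{prop:euler}
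For general $f$ we have $M_k=(-1)^{n-1+r}\chi(Y_k^\circ)$.
\end{proposition}

\begin{proof}
Blow up $\Sigma$, and then blow up the intersection of the exceptional divisor with the strict transform of $E$. Call the result $\widetilde Y$, and let $\Delta=\widetilde Y\setminus Y_k^\circ$. We check that $\Delta$ has simple normal crossings, using Lemma~\ref{lem:boundary}(3). The coordinates $z_j$ are not affected.

In the chart $y=ty'$ of the first blow-up, the strict transforms of $E$ and $Q$ miss the exceptional divisor. The other charts have the form $y=w(1,y')$, $t=wt_1$. Put $q=1+\sum_i(y_i')^2$. In the two charts $t_1=wt_2$ and $w=t_1w_1$ of the second blow-up, the reduced total transform of $E+Q$ is
\[
w\,t_2\,(t_2-q)=0\qquad\text{and}\qquad t_1w_1(1-w_1q)=0\,.
\]
Both have normal crossings, since $\{q=0\}$ is smooth or empty.

By \eqref{eq:divisor}, the function $\gamma_k$ has orders $-3$ and $-6$ along the two exceptional divisors, and nonzero order along every other component of $\Delta$. So the section $d\log\gamma_k$ of $\Omega^1_{\widetilde Y}(\log\Delta)$ has nonzero residue along every component, and it has no zeros on $\Delta$. By Theorem~\ref{thm:finite} it has exactly $M_k$ zeros, all simple. The logarithmic Gauss--Bonnet formula gives
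\[
M_k=\int_{\widetilde Y}c_{\mathrm{top}}\bigl(\Omega^1_{\widetilde Y}(\log\Delta)\bigr)=(-1)^{n-1+r}\chi(Y_k^\circ)\,.\qedhere
\]
\end{proof}

\section{The number of critical curvature points in terms of Chern classes}\label{sec:formula}

To compute $\chi(Y_k^\circ)$ we use the following case of a formula of Parusi\'nski and Pragacz \cite{PP}. Let $V$ be an effective divisor in a smooth projective variety $W$. Suppose that $V$ is smooth outside a smooth closed subvariety $Z$ of codimension $r$ in $W$, and that near $Z=\{y=0\}$ it has the local equation $y_1^2+\cdots+y_r^2=0$. Then
\begin{equation}\label{eq:PP}
\chi(V)=\int_W\frac{c(T_W)\,[V]}{1+[V]}+(-1)^r\int_Z\frac{c(T_Z)}{1+[V]}\,.
\end{equation}
For $r=1$ the divisor $V$ is the disjoint union of $2Z$ and a smooth divisor, and \eqref{eq:PP} follows at once from adjunction.

We will also need integrals along the fibers of $Y\to\Xb$. For a power series $\varphi(a,b)$ whose coefficients may depend on $h$, define
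\begin{equation}\label{eq:R}
\mathcal R\varphi=[b^n]\ \frac{(1+b)^n(b+eh)}{1+b+eh}\left(b\,\varphi(b,b)-\frac{h\,\varphi(h,b)}{1+b-h}\right).
\end{equation}
Here $[b^n]$ extracts the coefficient of $b^n$, and all fractions are expanded at the origin.

\begin{lemma}\label{lem:push}
The pushforward of $\rho\cdot\varphi(a,b)$ from $Y$ to $\Xb$ is $\mathcal R\varphi$.
\end{lemma}

\begin{proof}
The bundle $\TT/x$ has total Chern class $1/((1+eh)(1-h))$. Hence
\[
c(T_{P/\Xb})=\frac{(1+b)^{n+1}}{(1+b+eh)(1+b-h)}\,,
\]
and the pushforward of a class $\psi(b)$ from $P$ to $\Xb$ is $[b^n]\,(b+eh)(b-h)\psi(b)$.

On the $\PP^1$-bundle $\PP(\ell)\to P$ we have $(a-h)(a-b)=0$, and the relative tangent bundle has total Chern class $(1+a-h)(1+a-b)$. The variety $Y$ is a divisor of class $a$ in $\PP(\ell)$. Using $(1+a)(1+h-a+b)=(1+b)(1+h)$, we find
\[
\rho=c(T_{P/\Xb})\,\frac{(1+a-h)(1+a-b)}{1+a}\,\frac{1+h}{(1+[F])(1+[G])}
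=\frac{(1+b)^n(1+a-h)}{(1+b+eh)(1+b-h)}\,.
\]
The pushforward of a class $\psi(a)$ from $Y$ to $P$ is $(b\,\psi(b)-h\,\psi(h))/(b-h)$. Composing the two pushforwards gives \eqref{eq:R}.
\end{proof}

We can now state the main result. Let $\mathcal R_i$ be the operator \eqref{eq:R} in the variables $a_i,b_i$, and define power series in $h$ by
\begin{gather*}
\Phi_1=\mathcal R\,\frac{1}{(1+2a)(1+(d-2)h+2b)}\,,\qquad
\Phi_2=\mathcal R_1\mathcal R_2\,\frac{1}{(1+a_1+a_2)(1+(d-2)h+b_1+b_2)}\,,\\
L=\frac{(1+h)^n}{(1+dh)(1+2eh)}\,,\qquad
K=\frac{2eh}{(1+2eh)(1+(3d-4)h)}\,.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $n\ge3$, $d\ge3$ and $e=d-1$. For $k\in\{1,2\}$ we have
\[
M_k=(-1)^{n-1}\,d\,[h^{n-1}]\ L\cdot\bigl((-1)^{kn}\Phi_k+K\bigr)\,.
\]
Consequently, the number of critical curvature points of a general hypersurface of degree $d$ in $\C^n$ is
\[
\cc(n,d)=(-1)^{n-1}\,d\,[h^{n-1}]\ L\cdot\left(\frac{(-1)^n\Phi_1+\Phi_2}{2}+K\right).
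\]
\end{theorem}

\begin{proof}
We compute $\chi(Y_k^\circ)$ by inclusion--exclusion over all intersections of $A$, $E$, $Q$ and the components of $B$. By Lemma~\ref{lem:boundary}, an intersection that does not involve both $E$ and $Q$ is transversal, so its Euler characteristic is given by adjunction. Any other intersection has the form $V=W\cap Q$, where $W$ is the transversal intersection of the remaining divisors, including $E$. Formula \eqref{eq:PP} applies to it with $Z=W\cap\Sigma$.

The first term of \eqref{eq:PP} is the adjunction expression. Summing all adjunction expressions with their signs, and then all second terms, we obtain
\begin{equation}\label{eq:chi}
\chi(Y_k^\circ)=\int_{Y_k}\frac{c\bigl(T_{Y_k}(-\log B)\bigr)}{(1+[A])(1+[E])(1+[Q])}
+(-1)^r\int_\Sigma\frac{c(T_\Sigma)}{(1+h)(1+[A])(1+[Q])}\,.
\end{equation}
Here we used that $B$ cuts $\Sigma$ in a smooth divisor of class $h$.

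We have $c(T_{\Xb}(-\log D))=(1+h)^n/(1+dh)$. Since $Y$ is flat over $\Xb$ and $Y_2$ is birational to the fiber product, we may push forward one factor at a time. By \eqref{eq:logtangent}, \eqref{eq:classes} and Lemma~\ref{lem:push}, the first integral in \eqref{eq:chi} equals $\int_{\Xb}L\,\Phi_k$.

On $\Sigma\cong E_0$ we have $a_i=eh$, because $[u]=[v]=[\nu]$. We also have $b_i=a_i$, because $\Sigma$ misses $F_i$. Thus $[Q]$ restricts to $2eh$ and $[A]$ restricts to $(3d-4)h$. By adjunction for $E_0\subset\Xb$, the second integral in \eqref{eq:chi} equals $\int_{\Xb}L\,K$.

Since $\int_{\Xb}h^{n-1}=d$ and $r\equiv kn\pmod2$, the formula for $M_k$ follows from Proposition~\ref{prop:euler}. The formula for $\cc(n,d)$ then follows from Theorem~\ref{thm:finite}.
\end{proof}

We first specialize to surfaces. The next result replaces the upper bound of \cite[Theorem 3.1]{BRW} by an equality.

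\begin{corollary}\label{cor:surfaces}
A general surface of degree $d\ge2$ in $\C^3$ has exactly $80d^3-260d^2+212d$ critical curvature points.
\end{corollary}

\begin{proof}
For $d=2$ this is Proposition~\ref{prop:quadrics}. Let $d\ge3$ and $\delta=d-2$. Modulo $h^3$, the operator \eqref{eq:R} is
\[
\mathcal R\varphi=[b^2]\,\bigl(eh-e^2h^2+(1+eh)b+2b^2\bigr)\varphi(b,b)-h\,[b^3]\,\bigl(eh+(1+h)b+b^2\bigr)\varphi(h,b)\,.
\]
Expanding modulo $h^3$ gives
\begin{align*}
-\Phi_1&=2-(12\delta+6)h+(36\delta^2+26\delta+4)h^2\,,\\
\Phi_2&=2-(12\delta+6)h+(56\delta^2+50\delta+16)h^2\,,\\
K&=(2\delta+2)h-(10\delta^2+18\delta+8)h^2\,,\\
L&=1-(3\delta+1)h+(7\delta^2+9\delta+3)h^2\,.
\end{align*}
By Theorem~\ref{thm:main},
\begin{align*}
M_1&=d\,(70\delta^2+48\delta+6)=70d^3-232d^2+190d\,,\\
\tfrac12(M_2-M_1)&=d\,(10\delta^2+12\delta+6)=10d^3-28d^2+22d\,.
\end{align*}
The sum of these two numbers is $\cc(3,d)$.
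\end{proof}

\begin{example}
Corollary~\ref{cor:surfaces} gives $\cc(3,3)=456$ and $\cc(3,4)=1808$. These are the lower bounds certified in \cite[Section 3]{BRW}.

The proof also recovers Salmon's formula for umbilics. At an umbilic of a surface, every tangent vector is an eigenvector. The map $\operatorname{Sym}^2T_xX\to T_x^*X$ induced by $C$ has a nonzero kernel, and an element of the kernel factors as $uv$. So \eqref{eq:critical} has a solution. By Theorem~\ref{thm:finite} and its proof, a general surface of degree $d\ge3$ has $\frac12(M_2-M_1)=10d^3-28d^2+22d$ umbilics.
\end{example}

In $\C^4$ the points with a repeated principal curvature and a two-dimensional eigenspace form a curve. Only finitely many of them are critical curvature points.

\begin{corollary}
A general hypersurface of degree $d\ge3$ in $\C^4$ has exactly
\[
760d^4-3850d^3+6544d^2-3732d
\]
critical curvature points. In particular, a general cubic threefold has $5310$.
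\end{corollary}

\begin{proof}
With $\delta=d-2$, the expansions modulo $h^4$ are
\begin{align*}
\Phi_1&=3-(21\delta+10)h+(77\delta^2+58\delta+12)h^2-(209\delta^3+194\delta^2+68\delta+8)h^3\,,\\
\Phi_2&=3-(21\delta+10)h+(117\delta^2+98\delta+28)h^2-(509\delta^3+554\delta^2+276\delta+56)h^3\,,\\
K&=(2\delta+2)h-(10\delta^2+18\delta+8)h^2+(38\delta^3+98\delta^2+84\delta+24)h^3\,,\\
L&=1-3\delta h+(7\delta^2+6\delta+2)h^2-(15\delta^3+28\delta^2+18\delta+4)h^3\,.
\end{align*}
Theorem~\ref{thm:main} yields
\[
M_1=d\,(550\delta^3+470\delta^2+136\delta+12)\,,\qquad
\tfrac12(M_2-M_1)=d\,(210\delta^3+240\delta^2+128\delta+24)\,.
\]
Adding these and substituting $\delta=d-2$ gives the claim.
\end{proof}

\end{document}
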